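# Power spectrum for critical statistics: exact solution and a Thouless scale at arbitrary disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the power spectrum of the energy level fluctuations for critical statistics without the form factor approximation. The calculation is carried out in the bulk limit of the Moshe–Neuberger–Shapiro ensemble, for every value of the bandwidth $b$. We prove that the power spectrum is meromorphic in the frequency, and we locate the poles closest to the real axis, apart from the $1/f^2$ singularity itself. Their distance $\kappa$ from that axis solves an explicit equation and defines a Thouless scale at any disorder. It follows that spacings $j$ levels apart have covariance asymptotic to $-\mathcal A e^{-\kappa j}$, with $\mathcal A>0$ in closed form. This is the critical counterpart of Dyson's inverse square law. For weak disorder we derive the full crossover from $1/f^2$ to $1/f$ noise with a uniform error bound. The form factor approximation gives half the correct $1/f^2$ amplitude and misses these poles at every $b$.

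## I. Introduction

The statistics of energy levels distinguish a metal from an insulator. Metallic spectra are rigid and follow Wigner–Dyson (WD) statistics, while localized spectra are Poissonian. At the Anderson transition one finds a third behavior, critical statistics. It combines level repulsion with a linear number variance $\Sigma^2(L)\sim\chi L$, where $0<\chi<1$ [1,2].

These cases can be compared by reading the unfolded spacings $s_j$ as a time series [3]. One defines

$$
S(k)=\frac1N\Big\langle\Big|\sum_{n=1}^N\delta_n e^{-i\omega n}\Big|^2\Big\rangle,\qquad \delta_n=\sum_{j=1}^n(s_j-1),\qquad \omega=2\pi\tau,\quad \tau=\frac kN. \tag{1}
$$

At low frequency $S\propto1/k$ for WD statistics and $S\propto1/k^2$ for Poisson statistics. García-García [4] found that critical statistics shows both laws, and used the crossover to estimate the Thouless energy. He also concluded that this energy loses its meaning at strong disorder. His calculation relies on the form factor approximation [5], which expresses $S(k)$ through the two-level function.

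However, $S(k)$ involves ordered levels and therefore correlations of every order. Riser, Osipov and Kanzieper showed that the approximation already fails for WD statistics [6]. Exact results are now available for the unitary class [6,7] and for the other Dyson classes [8]. They have been used to derive and refine Dyson's law $\mathrm{cov}(s_0,s_j)\sim-1/(2\pi^2j^2)$ [9]. We know of no corresponding solution for critical statistics.

In this paper we give such a solution for the model on which the analytical results of Ref. [4] for general $b$ are based. Our starting point, Eq. (6), extends formulas of Refs. [7,9] to this model. The main new results are:

- the analytic structure of $S(k)$ and the exact decay of the spacing covariances at every disorder, Eqs. (9) and (10);
- the low frequency expansion, Eq. (19);
- a bound on the error of the form factor that is uniform in the disorder, Eq. (20), and the resulting crossover law, Eq. (21).

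Section II defines the model and Sec. III evaluates $S(k)$. Section IV determines its singularities. Section V treats weak and strong disorder, and Sec. VI discusses the Thouless energy.

## II. The model

Critical power-law banded matrices have independent Gaussian entries whose variance decays as $b^2/|i-j|^2$ beyond a bandwidth $b$ [2]. Their level statistics are not known exactly. Following Ref. [4], we use instead the unitary ensemble of Moshe, Neuberger and Shapiro (MNS) [10]. Its $M$ eigenvalues are distributed as the positions of free fermions in a harmonic trap at finite temperature.

Take the temperature to be $M/2\pi b$ in units of the trap quantum. As $M\to\infty$, the correlation functions at the band center converge to those of a determinantal process (Theorem 3(b) of Ref. [11]). After unfolding, its kernel is

$$
G(x)=\frac{\lambda}{2\pi}\int_{-\infty}^{\infty} n(t)e^{i\lambda tx}dt,\qquad n(t)=\frac1{1+e^{t^2-\mu}},\qquad \mu=\ln(e^{2\pi b}-1), \tag{2}
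$$

where $\lambda$ is fixed by $G(0)=1$. All our results refer to this limiting process. The matrix size thus goes to infinity before the length $N$ of the series.

It is convenient to introduce

$$
W(w)=\frac1{2\pi}\int_{-\infty}^\infty\ln(1+e^{w-t^2})\,dt=-\frac{\mathrm{Li}_{3/2}(-e^w)}{2\sqrt\pi},\qquad |\mathrm{Im}\,w|<\pi. \tag{3}
$$

Then $\lambda=1/W'(\mu)$. The form factor and the compressibility are

$$
K(\tau)=1-\int_{-\infty}^\infty G(x)^2e^{2\pi i\tau x}dx,\qquad \chi=K(0)=\frac{W''(\mu)}{W'(\mu)}. \tag{4}
$$

One has $\chi\sim1/4\pi b$ for $b\to\infty$, and $\chi=1-\sqrt2\pi b+O(b^2)$ for $b\to0$.

Let $G_L$ be the operator with kernel $G(x-y)$ on $L^2(0,L)$. Its eigenvalues $\nu_i$ lie in $[0,n(0)]$ and sum to $L$. The number $\mathcal N(L)$ of levels in $(0,L)$ has generating function

$$
D(L,z)=\langle z^{\mathcal N(L)}\rangle=\det[1+(z-1)G_L]. \tag{5}
$$

Its variance is $\Sigma^2(L)=\sum_i\nu_i(1-\nu_i)=L-\mathrm{Tr}\,G_L^2$, which lies between $\chi L$ and $L$.

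Spacings are counted from a typical level, that is, under the Palm measure. They form a stationary sequence of mean one [12]. We write $c_j=\mathrm{cov}(s_0,s_j)$ and $f(\omega)=\sum_{j\in\mathbb Z}c_je^{ij\omega}$.

## III. Analytical evaluation of $S(k)$

We show that, for every $b>0$ and $0<\omega<2\pi$,

$$
f(\omega)=2\,\mathrm{Re}\int_0^\infty D(L,e^{i\omega})\,dL,\qquad S(k)=\frac{f(\omega)+\chi+O(1/N)}{4\sin^2(\omega/2)}. \tag{6}
$$

At fixed $b$, the error is uniform in $k=1,\dots,N-1$. The first formula is known for the sine kernel [7,9]. The second is the general relation of Ref. [9] between the spectra of levels and of spacings. We include a short derivation, which also gives the generating function needed below.

Let $F(z)=\int_0^\infty D(L,z)\,dL$. For $|z|\le1$ and $0\le\nu\le1$ we have $|1+(z-1)\nu|^2\le1-\nu(1-\nu)|1-z|^2$. Hence

$$
|D(L,z)|\le e^{-\chi|1-z|^2L/2}, \tag{7}
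$$

and $F$ is continuous on the closed unit disc except at $z=1$.

By the Palm inversion formula [12], a fixed origin falls in the spacing $s_0$ with weight $s_0$, at a uniformly distributed position. For $j\ge1$, the set of $L$ on which $\mathcal N(L)=j$ has length $s_j$. Thus $\int_0^\infty\mathrm{Prob}[\mathcal N(L)=j]\,dL$ equals $\langle s_0s_j\rangle$ for $j\ge1$. For $j=0$ it equals $\langle s_0^2\rangle/2$, which is finite by Eq. (7). Summing over $j$ for $|z|<1$ gives

$$
F(z)=\frac{1+z}{2(1-z)}+C(z),\qquad C(z)=\frac{c_0}2+\sum_{j\ge1}c_jz^j. \tag{8}
$$

Starting from Eq. (8), Sec. IV shows that $c_j$ decays exponentially and that $f(0)=\chi$. On the unit circle the first term in Eq. (8) is imaginary. This proves the first formula in Eq. (6).

Next put $X(\omega)=\sum_{j=1}^N(s_j-1)e^{-i\omega j}$. Since $e^{i\omega N}=1$, summation by parts gives

$$
\sum_{n=1}^N\delta_ne^{-i\omega n}=\frac{X(\omega)-e^{-i\omega}X(0)}{1-e^{-i\omega}}.
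$$

Up to errors bounded by $\sum_j|jc_j|$, we have $\langle|X(\omega)|^2\rangle=Nf(\omega)$, $\langle X(0)^2\rangle=Nf(0)$ and $\langle X(\omega)X(0)\rangle=0$. This proves the second formula.

The term $\chi$ in Eq. (6) comes from the fluctuating length of the series. It disappears if the sample mean of the spacings is subtracted in Eq. (1) in place of 1. For uncorrelated spacings this effect is known [6,13].

## IV. Singularities of the power spectrum

Let $\gamma(\xi,v)=\mathrm{Im}\sqrt{\xi+iv}$ for $v\ge0$, with the principal branch. This function increases with $v$ and decreases with $\xi$. Therefore the equation

$$
W(\xi_*)-2\gamma(\xi_*,\pi)=W(\mu) \tag{9}
$$

has exactly one real root, and $\kappa\equiv\xi_*-\mu>0$. Also $\xi_*>0$, because $W(0)\le1/(2\sqrt\pi)<2\gamma(0,\pi)$.

We prove the following for every $b>0$. *The function $f(\omega)$ is meromorphic in the whole complex plane. It is analytic for $|\mathrm{Im}\,\omega|<\kappa$, and its only singularities on the boundary of this strip are simple poles at $\omega=\pm i\kappa$ modulo $2\pi$. Moreover, for some $\kappa'>\kappa$,*

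$$
c_j=-\mathcal Ae^{-\kappa j}+O(e^{-\kappa'j}),\qquad
\mathcal A=\frac{(1-e^{-\kappa})^2\,Z\,|\phi_+(q)|^4}{8\lambda\gamma_*^2\,[\,|q|^2W'(\xi_*)+\gamma_*]}>0. \tag{10}
$$

Here $q=\sqrt{\xi_*+i\pi}$ and $\gamma_*=\mathrm{Im}\,q$. The quantities $Z$ and $\phi_+$ are the integrals in Eq. (12), evaluated at $w=\xi_*$.

We first expand $D$ in exponentials of $L$. Expansions of this type are known for thermal correlators of one-dimensional gases [14,15]. What is needed here in addition is control of all the exponents for complex $z$ outside the unit disc, because $F$ can be singular wherever any one of them vanishes.

### A. Expansion of the determinant

Write $z=e^{w-\mu}$, $w=\xi+i\theta$ and $\ell=\lambda L$. Since $D(L,\bar z)=\overline{D(L,z)}$, it suffices to consider $0\le\theta\le\pi$. The function $D$ is the Wiener–Hopf determinant, on an interval of length $\ell$, of the even symbol

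$$
\phi(t)=1+(z-1)n(t)=\frac{1+e^{w-t^2}}{1+e^{\mu-t^2}}. \tag{11}
$$

For $\theta<\pi$, $\ln\phi$ is a Schwartz function. Define

$$
\sigma(u)=\int_{-\infty}^\infty\frac{dt}{2\pi}e^{itu}\ln\phi(t),\qquad
\phi_+(t)=\exp\int_0^\infty\sigma(u)e^{itu}du,\qquad
Z=\exp\int_0^\infty u\,\sigma(u)^2du, \tag{12}
$$

so that $\phi(t)=\phi_+(t)\phi_+(-t)$. For such symbols the continuous Borodin–Okounkov identity, proved by Basor and Chen [16], states that

$$
D=Ze^{\ell\Lambda_0}\det(1-H_\ell^2),\qquad \Lambda_0=\sigma(0)=W(w)-W(\mu). \tag{13}
$$

Here $H_\ell$ acts on $L^2(0,\infty)$ with kernel $\eta(\ell+u+u')$, where

$$
\eta(u)=\int\frac{dt}{2\pi}\Big[\frac{\phi_+(t)}{\phi_+(-t)}-1\Big]e^{itu}=\int\frac{dt}{2\pi}\,\phi_+(t)^2\,\frac{e^\mu-e^w}{e^{t^2}+e^w}\,e^{itu}.
$$

The second form holds for $u>0$, where $\phi_+^2-1$ does not contribute.

The poles of the last integrand in the upper half plane are

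$$
q_1=-\sqrt{w-i\pi},\quad q_2=\sqrt{w+i\pi},\quad q_3=-\sqrt{w-3i\pi},\quad\dots
$$

Their imaginary parts are ordered as $\gamma(\xi,\pi-\theta)\le\gamma(\xi,\pi+\theta)\le\gamma(\xi,3\pi-\theta)\le\cdots$.

Shift the contour to a line $\mathrm{Im}\,t=Y$ that avoids the poles. This gives $\eta(u)=\int e^{itu}d\alpha(t)$, where $\alpha$ is a finite complex measure. It consists of a density on the line and finitely many atoms at the $q_j$, with weights

$$
a_j=\frac{i(1-1/z)\,\phi_+(q_j)^2}{2q_j}.
$$

The Fredholm series then reads

$$
\det(1\pm H_\ell)=\sum_{r\ge0}\frac{(\pm1)^r}{r!}\int\det\Big[\frac{i}{t_a+t_{a'}}\Big]_{a,a'=1}^r\prod_{a=1}^re^{i\ell t_a}d\alpha(t_a). \tag{14}
$$

It converges by Hadamard's inequality, since $|t_a+t_{a'}|$ is bounded below on the support of $\alpha$.

*Continuation to $\theta=\pi$ for $\xi>0$.* At these points $\phi$ has the real zeros $\pm\sqrt\xi$. For $\theta$ slightly below $\pi$, the real axis can be deformed without crossing a zero into a contour $\Gamma$ that passes just above $\sqrt\xi$ and just below $-\sqrt\xi$. We compute $W$ on $\Gamma$ and write

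$$
\ln\phi_+(t)=\frac1{2\pi i}\int_\Gamma\frac{\ln\phi(t')}{t'-t}dt',\qquad \ln Z=\frac1{2\pi i}\int\ln\phi\,(\ln\phi_+)'\,dt,
$$

with the last contour slightly above $\Gamma$. These expressions are analytic in a full neighborhood of $\xi+i\pi$. So is Eq. (14), because $q_1\neq0$ and $q_1+q_j\ne0$ there. Since $D$ is entire in $z$, Eqs. (13) and (14) hold throughout that neighborhood.

*The rest of the negative axis.* The points with $\theta=\pi$ and $\xi\le0$ lie in the disc $|1+e^w|<1$, that is, $|z+e^{-\mu}|<e^{-\mu}$. Each eigenvalue of $G_L$ obeys $(1+e^{-\mu})\nu\le1$. In this disc we therefore have

$$
|1+(z-1)\nu|\le1-(1+e^{-\mu})\nu+e^{-\mu}\nu=1-\nu.
$$

Thus $|D|\le e^{-L}$, and $F$ is analytic there.

Now fix any point outside this disc and take a small neighborhood of it, on which $\mathrm{Im}\,q_1>-1$ and all other $q_j$ stay in the upper half plane. In Eq. (14) each atom occurs at most once, since otherwise the determinant vanishes. The terms with at least one variable on the line sum to $O(e^{-(Y-1)\ell})$. In the product $\det(1-H_\ell)\det(1+H_\ell)$, the terms of odd total order cancel. Taking $Y$ large, we obtain the finite expansion

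$$
D=\sum_{\mathbf m}A_{\mathbf m}(w)e^{\ell\Lambda_{\mathbf m}(w)}+O(e^{-\ell}),\qquad
\Lambda_{\mathbf m}=\Lambda_0+i\sum_jm_jq_j. \tag{15}
$$

Here $m_j\in\{0,1,2\}$, $\sum_jm_j$ is even, and $A_0=Z$. All terms are analytic in $w$, and the error is locally uniform.

Integration over $L$ gives

$$
F=-\frac1\lambda\sum_{\mathbf m}\frac{A_{\mathbf m}}{\Lambda_{\mathbf m}}+\text{analytic}. \tag{16}
$$

No $\Lambda_{\mathbf m}$ vanishes identically, since its continuation has real part tending to $+\infty$ as $w\to+\infty$. The local expressions (16) agree on overlaps. Indeed, each is the value at $s=0$ of the continuation in $s$ of $\int_0^\infty e^{-sL}D\,dL$. For the same reason they agree with the original integral for $|z|<1$.

Hence $F$ is meromorphic in the $z$ plane, and its poles can occur only at zeros of the exponents.

### B. Zeros of the exponents

We now find all zeros with $\xi\le\xi_*$ outside the disc $|1+e^w|<1$. There are four cases.

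**1. The exponent $\Lambda_0$.** In this region $\mathrm{Im}\,W>0$ whenever $\theta>0$. On the real axis $W'>0$. The only zero is therefore the simple one at $w=\mu$.

**2. Other exponents, for $\xi\le0$.** Outside the disc we must have $\theta\le2\pi/3$. For $\mathbf m\ne0$ this gives

$$
\mathrm{Re}\,\Lambda_{\mathbf m}\le W(0)-2\gamma(0,\pi/3)\le\frac1{2\sqrt\pi}-2\sqrt{\pi/6}<0.
$$

**3. The exponent $\Lambda_0+2iq_1$, for $\xi>0$.** Put $\delta=\pi-\theta$. The imaginary part of this exponent is $\mathrm{Im}\,W-2\,\mathrm{Re}\sqrt{\xi-i\delta}$.

For $t^2<\xi$, the argument of $1+e^{w-t^2}$ is at most $\pi$. For $t^2=\xi+y^2$ it is at most

$$
\min\Big(\frac\pi2,\frac{\delta}{e^{y^2}-1}\Big)\le\min\Big(\frac\pi2,\frac\delta{y^2}\Big),
$$

and $dt\le dy$. Integrating, we find $0\le\mathrm{Im}\,W\le\sqrt\xi+\sqrt{2\delta/\pi}$. Hence

$$
(\mathrm{Im}\,W)^2\le2\xi+\frac{4\delta}\pi<2\xi+2\sqrt{\xi^2+\delta^2}=\big(2\,\mathrm{Re}\sqrt{\xi-i\delta}\big)^2.
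$$

This exponent never vanishes.

**4. All remaining exponents, for $\xi>0$.** By the ordering of the $q_j$, their real parts are at most that of

$$
\Lambda_*=\Lambda_0+i(q_1+q_2).
$$

Partial fractions give $\partial_w^2\ln(1+e^{w-t^2})=-\sum_{j\ge1}(t^2-q_j^2)^{-2}$. Integrating over $t$ yields $W''=-\frac14\sum_{j\ge1}(-q_j^2)^{-3/2}$. Since $-iq_j=(-q_j^2)^{1/2}$, the terms $j=1,2$ cancel in $\Lambda_*''$:

$$
\Lambda_*''=-\frac14\sum_{j\ge3}(-q_j^2)^{-3/2}. \tag{17}
$$

For $\xi>0$ and $j\ge3$ we have $\pi/2<|\arg(-q_j^2)|<\pi$. Every term in the sum thus has negative real part, and

$$
\partial_\theta^2\,\mathrm{Re}\,\Lambda_*=-\mathrm{Re}\,\Lambda_*''<0.
$$

The function $\mathrm{Re}\,\Lambda_*$ is also even in $\theta$, so it has a strict maximum at $\theta=0$. There it equals $W(\xi)-2\gamma(\xi,\pi)-W(\mu)$, which is negative for $\xi<\xi_*$. Hence an exponent of this class can vanish only at $w=\xi_*$.

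At that point only $\Lambda_*$, $\Lambda_0+2iq_1$ and $\Lambda_0+2iq_2$ have zero real part. The last two are complex conjugates, and they are nonzero by case 3.

It follows that the only possible poles of $F$ in $|z|\le e^\kappa$ are $z=1$, coming from $\Lambda_0$, and $z=e^\kappa$, coming from $\Lambda_*$.

### C. Correlations of distant spacings

Near $z=1$ we have $-Z/(\lambda\Lambda_0)=1/(1-z)+O(1)$. By Eq. (8), $C(z)$ is regular at that point.

The coefficient of $e^{\ell\Lambda_*}$ in Eq. (15) comes from the cross term in $-\mathrm{Tr}\,H_\ell^2$. At $w=\xi_*$ we have $q_2=q$, $q_1=-\bar q$ and $a_1=\bar a_2$. Therefore

$$
A_*=\frac{2Za_1a_2}{(q_1+q_2)^2}=-\frac{Z|a_2|^2}{2\gamma_*^2}<0,\qquad
\Lambda_*'=W'(\xi_*)+\frac{\gamma_*}{|q|^2}>0. \tag{18}
$$

By Eq. (16), the singular part of $C(z)$ at $z=e^\kappa$ is

$$
\frac{A_*}{\lambda\Lambda_*'}\,\frac1{1-ze^{-\kappa}}.
$$

After this term is subtracted, $C$ is analytic in a strictly larger disc. Cauchy's estimate then gives Eq. (10). The statements about $f$ follow from $f(\omega)=C(e^{i\omega})+C(e^{-i\omega})$.

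### D. Low frequencies

Set $s=i\omega$ and $\chi_m=W^{(m)}(\mu)/W'(\mu)$. Let $G_2$ be given by Eq. (2) with $n$ replaced by $n(1-n)$. Expanding Eqs. (12) and (13) around $w=\mu$, we find

$$
\lambda\Lambda_0=s+\frac{\chi s^2}2+\frac{\chi_3s^3}6+\frac{\chi_4s^4}{24}+\cdots,\qquad
\ln Z=s^2\!\int_0^\infty\! xG^2dx+s^3\!\int_0^\infty\! xGG_2\,dx+\cdots.
$$

The difference $D-Ze^{\ell\Lambda_0}$ decays exponentially in $L$, uniformly for $w$ near $\mu$. Since $\eta=-\sigma+O(s^2)$, its integral over $L$ is $-\frac12s^2\int_0^\infty x^2G^2dx+O(s^3)$.

Now $f$ is twice the part of $F$ that is even in $s$. Using $K(\omega/2\pi)=\chi+\omega^2\int_0^\infty x^2G^2dx+O(\omega^4)$, we obtain

$$
f(\omega)=K\Big(\frac\omega{2\pi}\Big)-\omega^2\Big[\frac{\chi^3}4-\frac{\chi\chi_3}3+\frac{\chi_4}{12}+\int_0^\infty xG\,(\chi G-2G_2)\,dx\Big]+O(\omega^4). \tag{19}
$$

In particular $f(0)=\chi$, which completes the proof of Eq. (6). The Taylor series of $f$ has radius of convergence exactly $\kappa$. Through $\chi_3$ and $\chi_4$, the three- and four-level correlations enter $S(k)$ already at order $\omega^0$.

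## V. Weak and strong disorder

Equation (19) is not uniform in $b$, because $\kappa\to0$ at weak disorder. The crossover therefore requires a different estimate. We prove that there are constants $C_0$ and $\omega_0$, *independent of $b$*, such that

$$
\big|f(\omega)-K(\omega/2\pi)\big|\le C_0\,\omega^2\ln^2(1/\omega),\qquad 0<\omega\le\omega_0. \tag{20}
$$

As a consequence, for large $b$, small $\tau$ and $N\to\infty$,

$$
S(k)=\frac{\chi+\tau\coth(\tau/\chi)}{4\pi^2\tau^2}\,\Big[1+O\big(\chi+\tau\ln^2\tau\big)\Big], \tag{21}
$$

with no restriction on the ratio $\tau/\chi$.

### A. Uniform comparison with the form factor

Let $\zeta=e^{i\omega}-1$, and let $R_L(x,y)$ be the kernel of $\zeta G_L(1+\zeta G_L)^{-1}$. Put $P(L)=R_L(L,L)$ and $r(L)=R_L(0,L)$. By reflection symmetry, $P(L)=R_L(0,0)$.

The standard resolvent identities [17] give

$$
\partial_LD=PD,\qquad P'=-r^2,\qquad P(0)=\zeta.
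$$

Hence $D=\partial_L(D/P)-(r/P)^2D$. Suppose that $|P|$ is bounded below, which we check shortly. Integrating, and using Eq. (7) and $\mathrm{Re}(-1/\zeta)=1/2$, we get

$$
f(\omega)=1-2\,\mathrm{Re}\int_0^\infty\Big(\frac rP\Big)^2D\,dL. \tag{22}
$$

The form factor is obtained from this expression by replacing $r/P$ with $G$ and $D$ with $e^{i\omega L}$. We estimate the error of each replacement. In this subsection all constants are independent of $b$ and $L$.

The function $n$ is even and decreases for $t>0$. So $G$ is a mixture, of total weight $n(0)<1$, of the projection kernels $\sin(k_0x)/\pi x$. In particular $|G(x)|\le\min(1,1/\pi|x|)$.

Each of these projections is a difference of modulated Hilbert transforms. By the Hunt–Muckenhoupt–Wheeden theorem [18], it is bounded on $L^2$ with any $A_2$ weight, with a norm controlled by the $A_2$ constant. Take

$$
v(x)=\Big(\frac{1+|x|}{1+|x-L|}\Big)^{1/3}.
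$$

The weights $v^{\pm2}$ are ratios of two translates of the $A_1$ weight $(1+|x|)^{-2/3}$. Their $A_2$ constants are therefore bounded uniformly in $L$. It follows that $v^{-1}G_Lv$ is uniformly bounded. For small $\omega$, so is $v^{-1}(1+\zeta G_L)^{-1}v$.

With norms in $L^2(0,L)$, we also have

$$
\|vG\|^2=\|v^{-1}G(L-\cdot)\|^2=O\Big(\int_0^L\frac{dx}{(1+x)^{4/3}(1+L-x)^{2/3}}\Big)=O\big((1+L)^{-2/3}\big).
$$

Let $J(L)=\int_0^LG(x)G(L-x)\,dx$. The resolvent equation gives

$$
\frac r\zeta=G(L)-\zeta J(L)+\zeta^2\int_0^LG(x)\,\big[G_L(1+\zeta G_L)^{-1}G(L-\cdot)\big](x)\,dx.
$$

Inserting $v$ and $v^{-1}$ and applying the Cauchy–Schwarz inequality, we see that the last term is $O(\omega^2(1+L)^{-2/3})$. Consequently

$$
\frac P\zeta=1-\zeta\int_0^LG^2dx+O(\omega^2).
$$

This justifies Eq. (22) for small $\omega$. It also gives

$$
\Big(\frac rP\Big)^2=G^2+2i\omega GB+O\big(\omega^2(1+L)^{-4/3}\big),\qquad B(L)=G(L)\int_0^LG^2dx-J(L).
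$$

The function $B$ is real and is $O(\ln(2+L)/(1+L))$. Substituting in Eq. (22) and using $|D|\le1$, we find

$$
f-K=-2\,\mathrm{Re}\int_0^\infty G^2\,(D-e^{i\omega L})\,dL+4\omega\int_0^\infty GB\;\mathrm{Im}\,D\,dL+O(\omega^2).
$$

Since $\langle\mathcal N\rangle=L$ and $\Sigma^2\le L$, we have

$$
|D-e^{i\omega L}|\le\min(2,\omega^2L/2),\qquad |\mathrm{Im}\,D|\le\min(1,\omega L).
$$

The first term is thus $O(\omega^2\ln(1/\omega))$ and the second is $O(\omega^2\ln^2(1/\omega))$. This proves Eq. (20).

### B. Weak disorder

The limiting form factor is the one associated with the $\sin/\sinh$ kernel [1]. We need it with an error bound.

Write $\tilde n(p)=n(2\pi p/\lambda)=1/(1+e^{ap^2-\mu})$. The Sommerfeld expansion gives $a=4\mu[1+O(\mu^{-2})]$. With $\tilde n_\pm=\tilde n(p\pm\tau/2)$, Eq. (4) becomes

$$
K(\tau)=\int_0^\infty[\tilde n_-(1-\tilde n_+)+\tilde n_+(1-\tilde n_-)]\,dp=\int_0^\infty(\tilde n_--\tilde n_+)\coth(a\tau p)\,dp.
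$$

Let $\tau\le1/4$. By the first form, the range $p<1/8$ contributes an amount exponentially small in $\mu$.

For $p\ge1/8$, the function $(\tilde n_--\tilde n_+)/\tau$ is a moving average of $-\tilde n'$ over a window of width $\tau$. Its mass is 1 up to an exponentially small error, and its mean distance from $p=1/2$ is $O(\tau+1/\mu)$.

The ratio $\coth(a\tau p)/\coth(a\tau/2)$ lies between $1$ and $1/2p$, because $\coth y$ decreases and $y\coth y$ increases. Hence

$$
K(\tau)=\tau\coth(a\tau/2)\,[1+O(\tau+1/\mu)].
$$

The limit $\tau\to0$ gives $\chi=(2/a)[1+O(1/\mu)]$, so $a/2$ may be replaced by $1/\chi$ with the same accuracy. Since $\tau\coth(\tau/\chi)\ge\tau$, Eqs. (6) and (20) now imply Eq. (21).

The constants in Eq. (10) also simplify in this limit. Inserting $W'(\xi)\sim\sqrt\xi/\pi$ and $\gamma(\xi,\pi)\sim\pi/(2\sqrt\xi)$ in Eq. (9) gives $\kappa\sim\pi^2/\mu$.

At $w=\xi_*$ we have $0\le\ln\phi\le\kappa$. The function $2\ln|\phi_+|$ is the Poisson integral of $\ln\phi$, so $|\phi_+(q)|\to1$. Furthermore, $\ln\phi$ is the integral of the Fermi function over chemical potentials in $[\mu,\mu+\kappa]$. Integrating by parts zero, one and two times gives

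$$
\sigma(u)=O\big(\kappa\min(\sqrt\mu,\,1/u,\,\sqrt\mu/u^2)\big).
$$

Thus $\ln Z=O(\kappa^2\ln\mu)\to0$, and

$$
\kappa\sim2\pi^2\chi\sim\frac\pi{2b},\qquad\mathcal A\sim\frac{\kappa^2}{2\pi^2},\qquad b\to\infty. \tag{23}
$$

### C. Strong disorder

For $b\to0$ we have $\lambda\sim1/(\sqrt\pi\,b)$. Shifting the contour in Eq. (2) to $\mathrm{Im}\,t=\pm1$ gives $G(x)=O(e^{-\lambda|x|})$, uniformly in small $b$.

The Neumann series for $R_L$ then converges at every frequency. It gives $r/\zeta=G+O(\lambda^{-1}e^{-\lambda L/2})$ and $P/\zeta=1+O(1/\lambda)$. Since $|D-1|\le2L$, Eq. (22) yields

$$
f=1-2\int_0^\infty G^2dx+O(\lambda^{-2})=\chi+O(b^2).
$$

Therefore, for $N\to\infty$ and uniformly in the frequency,

$$
S(k)=\frac{\chi+O(b^2)}{2\sin^2(\omega/2)}. \tag{24}
$$

There is no $1/f$ region in this limit. Equation (9) gives

$$
\kappa=\ln\frac1{2\pi b}+\xi_0+o(1),\qquad\text{where}\quad W(\xi_0)=2\gamma(\xi_0,\pi). \tag{25}
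$$

## VI. The Thouless energy

The approximation used in Ref. [4] is

$$
S(k)\approx\sum_{m\in\mathbb Z}\frac{K(\tau+m)}{4\pi^2(\tau+m)^2}+\text{const}. \tag{26}
$$

It gives the correct exponents, but it differs from the exact result in two ways that matter for the Thouless energy.

The first is the amplitude. At every $b$, Eqs. (6) and (19) give $S\sim2\chi/\omega^2$ at low frequency, whereas Eq. (26) gives $\chi/\omega^2$.

In Ref. [4] the dimensionless conductance $g$ is read off as the value of $N/k$ at which the $1/f^2$ asymptote meets the WD law $1/(4\pi^2\tau)$. At weak disorder Eq. (21) places this point at $g\simeq1/2\chi\simeq2\pi b$, while Eq. (26) would place it at $4\pi b$. The values reported there from the diagonalization of banded matrices are $g\approx25$ for $b=4$ and $g\approx100$ for $b=16$. Both agree with $2\pi b$.

The second difference concerns the singularities. By Eq. (2), $G(x)$ decays at the rate $\lambda\gamma(\mu,\pi)$. After multiplication by $4\sin^2(\omega/2)$, Eq. (26) is thus analytic for $|\mathrm{Im}\,\omega|<2\lambda\gamma(\mu,\pi)$. On the other hand, the convexity of $W$ and Eq. (9) give

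$$
\frac\kappa\lambda<W(\xi_*)-W(\mu)=2\gamma(\xi_*,\pi)<2\gamma(\mu,\pi).
$$

So Eq. (26) is regular at the exact poles $\pm i\kappa$, and no change in its normalization makes it exact at any $b$. The discrepancy is largest at strong disorder. There the two-level function decays at a rate of order $b^{-1}\sqrt{\ln(1/b)}$, while the spacing covariances decay only at a rate of order $\ln(1/b)$.

These poles suggest the definition

$$
g=\pi^2/\kappa. \tag{27}
$$

It requires neither a fit nor a range of frequencies in which WD statistics holds. By Eq. (10), $g/\pi^2$ is the correlation length of the spacings, measured in levels. By Eq. (23), it agrees with the intersection value $2\pi b$ at weak disorder. By Eq. (25), it remains well defined at strong disorder, where $g\sim\pi^2/\ln(1/b)$.

## VII. Conclusions

We have solved the power spectrum problem for critical statistics in the MNS ensemble at every bandwidth. The spectrum is meromorphic in the frequency. Its leading complex poles, fixed by Eq. (9), imply that distant spacings are anticorrelated and that their covariance decays exponentially, with the exact rate and amplitude of Eq. (10). At weak disorder the crossover from $1/f^2$ to $1/f$ noise is given by Eq. (21), with a controlled error. At strong disorder the $1/f$ region disappears, but the poles still define a Thouless scale.

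The proofs apply to the bulk limit of the MNS ensemble in the unitary class. Their extension to power-law banded matrices or to the Anderson model rests on the usual assumption that these systems have closely similar level statistics. We have not proved that assumption, and it is not expected to be exact at intermediate $b$.
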